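\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbf R}
\newcommand{\eps}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\tN}{\widetilde N}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\BRic}{\operatorname{BRic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\title[Avoidance and the Gap Metric]{Avoidance for Noncompact Mean Curvature Flows whose Gap Metric is Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two disjoint closed sets in a Riemannian manifold $(N,g)$, let $w$ be the sum of the distances to them. We prove that weak set flows starting from the two sets never meet if the metric $w^2g$ is complete. The ambient space can be Euclidean space, or any complete manifold whose bi-Ricci curvature is bounded below and whose Ricci curvature is at least $-o(r^2)$. This extends a theorem of White, in which $w$ is bounded away from zero and $N$ has bounded geometry.

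In Euclidean space we also prove a local version: on large scales, the gap between the two sets closes at speed at most $\pi$, as measured by $w^2g$. The constant $\pi$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Two hypersurfaces that move by mean curvature and start out disjoint never touch, provided one of them is compact. Ilmanen~\cite[\S10]{Il94} proved this in Euclidean space for weak set flows, a class that contains smooth proper flows, level set flows, and the supports of codimension-one integral Brakke flows. Hershkovits and White~\cite{HW} extended the result to Riemannian manifolds.

If neither flow is compact, a collision can come in from infinity. In an example of Ilmanen~\cite[7.3]{Il92}, the curves $y=\pm 1/(1+x^2)$ instantly join up into a closed curve, which crosses the static line $y=0$; see also~\cite{BR}. White~\cite{Wh} ruled out collisions when the initial distance is positive and the ambient manifold is complete, has positive injectivity radius, and has bounds on the curvature tensor and all its derivatives. He showed that $e^{-\Lambda t}d(X(t),Y(t))$ is then nondecreasing, where $\Lambda$ is a lower bound for the Ricci curvature.

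This paper allows the initial distance to be zero. If $X_0$ and $Y_0$ are nonempty closed subsets of $(N,g)$, we call
\[
   w(p)=d(p,X_0)+d(p,Y_0)
\]
their {\bf gap function} and $w^2g$ their {\bf gap metric}. A grim reaper runs along a slot of width $w$ at speed $\pi/w$, and hence at speed $\pi$ in the gap metric. This suggests that a collision can arrive from infinity only if infinity is at finite distance in that metric. We prove that this is so.

The relevant curvature is the bi-Ricci curvature of Shen and Ye~\cite{SY},
\[
  \BRic(e_1,e_2)=\Ric(e_1,e_1)+\Ric(e_2,e_2)-\sec(e_1,e_2),
\]
where $e_1,e_2$ are orthonormal. We write $r$ for the distance to a base point $o$.

\begin{theorem}[Avoidance Theorem]\label{main}
Let $N$ be a complete, connected Riemannian manifold of dimension $n\ge2$ such that $\BRic$ is bounded below and $\Ric\ge -o(r^2)$. Let $X_0$ and $Y_0$ be disjoint, nonempty closed sets whose gap metric is complete.
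\begin{enumerate}[\upshape (1)]
\item If $X(\cdot)$ and $Y(\cdot)$ are weak set flows starting from $X_0$ and $Y_0$, then $X(t)$ and $Y(t)$ are disjoint for all $t\ge 0$.
\item Every weak set flow starting from $X_0\cup Y_0$ is the disjoint union of a weak set flow starting from $X_0$ and a weak set flow starting from $Y_0$.
\end{enumerate}
\end{theorem}

Completeness means that $\int_\gamma w\,ds=\infty$ for every divergent curve $\gamma$. No symmetry, monotonicity, or rate of decay is assumed. For instance, it suffices that $o$ be surrounded by disjoint spherical shells of thicknesses $\eps_j$ on which $w\ge\eps_j$, with $\sum\eps_j^2=\infty$. Between the shells, the two sets may be as close together as we like.

The curvature hypotheses hold whenever the sectional curvature is bounded below. In dimensions $2$ and $3$, $\BRic$ is half the scalar curvature, so in dimension $3$ the Ricci curvature need not be bounded below. Theorem~\ref{main} contains White's theorem. Indeed, for $0<c<d(X(0),Y(0))$, the sets $\{d(\cdot,X(t))\le ce^{\Lambda t}\}$ form a weak set flow~\cite[\S3]{Wh}. It starts at positive distance from $Y(0)$, so it avoids $Y(\cdot)$.

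Both main hypotheses are needed. For every decreasing integrable function $\omega:[0,\infty)\to(0,1]$, there are colliding flows in $\RR^n$ with $w\ge\omega(r)$. Also, the lower bound on $\BRic$ cannot be replaced by any bound that tends to $-\infty$, however slowly. We do not know whether a lower bound on $\Ric$ can replace it when $n\ge4$.

Our second theorem is local, and it allows $X_0$ and $Y_0$ to intersect. If $E$ is compact, let $\ell(E)$ be the supremum of the $R$ such that the set of points within gap distance $R$ of $E$ is compact and disjoint from $X_0\cap Y_0$. (Let $\ell(E)=0$ if there is no such $R$.) Thus $\ell(E)$ is the gap distance from $E$ to $X_0\cap Y_0$ or to infinity. We say that a flow $Z$ starting from $X_0\cup Y_0$ {\bf splits over} a subset $U$ of spacetime if there is a continuous function $\iota:Z\cap U\to\{0,1\}$ that, at time $0$, equals $0$ on $X_0$ and $1$ on $Y_0$.

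\begin{theorem}[Speed Theorem]\label{speed}
For $0<\eps\le 1/(4n)$ there is a $C=C(n,\eps)$ with the following property. Let $Z$ be a weak set flow in $\RR^n$ starting from $X_0\cup Y_0$, and suppose that
\[
   \ell\big(\overline B(o,C\sqrt T)\big)\ge(\pi+\eps)T.
\]
Then $Z$ splits over $\overline B(o,\sqrt T/\eps)\times[0,T]$. In particular, weak set flows starting from $X_0$ and $Y_0$ do not meet at $o$ during $[0,T]$.

The splitting assertion becomes false if $\pi$ is replaced by a smaller number.
\end{theorem}

For the assertion about two separate flows, the best constant lies between $\pi/2$ and $\pi$. We have not determined it.

Local estimates for the distance between two flows are due to Ilmanen (see \cite[Appendix~C]{CCMS}) and to Colding and Minicozzi~\cite{CM}. They apply in regions where the flows are already known to be disjoint. For curves in the plane, $\int w\,ds$ is roughly an area, and the time $\text{area}/\pi$ appears in work of Sobnack and Topping~\cite{ST}. Bajuk~\cite{Ba} recently used an area formula to prove avoidance, with no hypothesis on the gap, for embedded planar curve shortening flows that are proper in spacetime. Ilmanen's example shows that this does not extend to weak set flows.

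White's proof flows a hypersurface placed between $X_0$ and $Y_0$. We flow a map to the plane instead. The function $\theta=d(\cdot,X_0)/w$ satisfies $|\nabla\theta|\le 1/w$, and a distance function $f$ of the gap metric satisfies $|\nabla f|\le w$. Hence $(\theta,f)$ does not increase areas. If the gap metric is complete, we can use these functions to build an area-decreasing map $F=(u,v):N\to\RR^2$ that is constant outside a compact set. Near $o$, it winds once around a huge loop as we pass from $X_0$ to $Y_0$, and it sends $X_0\cup Y_0$ far out along the positive $u$-axis.

We move the graph of $F$, which has codimension two, by mean curvature. The map stays area-decreasing, and this has two consequences. First, a weak set flow that starts where $u$ is very large stays where $u>0$. Second, the loop takes a long time to shrink, so $F\ne0$ near $o$. The argument of $F$ then tells the two flows apart.

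The preservation of the area-decreasing condition is due to Tsui and Wang~\cite{TW}. Its relation to $\BRic$ is due to Assimos, Savas-Halilaj and Smoczyk~\cite{ASS}. The use of very tall graphs to control set flows is in the spirit of S\'aez and Schn\"urer~\cite{SS}.

Sections~\ref{conventions} and~\ref{prelim} fix notation and state three tools. Sections~\ref{main-section} and~\ref{speed-section} deduce the two theorems from them. The tools are proved in Sections~\ref{map-section}, \ref{confinement-section} and~\ref{flow-section}, and Section~\ref{examples} gives the examples. The reader interested only in $\RR^n$ can take $\tN$ below to be a large flat torus and $k=k'=\mu=0$.

\section{Conventions}\label{conventions}

Throughout, $N$ is complete and connected, and $B_r=B(o,r)$. We let
\[
  c(r)=2n(1+\sqrt\kappa),
\]
where $\kappa\ge0$ is the least number such that $\Ric\ge-\kappa$ on $\overline B_r$. The hypothesis on $\Ric$ in Theorem~\ref{main} says that $c(r)=o(r)$. We identify a flow $t\mapsto Z(t)$ with its track $Z$, a closed subset of spacetime.

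A time-dependent field $a$ of symmetric endomorphisms of $TN$ is {\bf admissible} if
\[
   0\le a\le I\qquad\text{and}\qquad \tr a\ge n-1.
\]
We write $\LL\phi=\phi_t-\tr(a\nabla^2\phi)$ and $|d\phi|_a^2=\langle a\nabla\phi,\nabla\phi\rangle$. If $\nabla\phi\ne0$, then $\Delta^\perp\phi$ is the trace of $\nabla^2\phi$ over the hyperplane orthogonal to $\nabla\phi$.

\section{Preliminaries}\label{prelim}

A weak set flow $Z$ has the following two properties at each $(q,t_0)\in Z$ with $t_0>0$ (see \cite[Theorem~8 and Corollary~4]{HW}).
\begin{enumerate}[\upshape (W1)]
\item If $\psi$ is smooth, $\nabla\psi(q,t_0)\ne0$, and the restriction of $\psi$ to $Z\cap\{t\le t_0\}$ has a local maximum at $(q,t_0)$, then $\psi_t\ge\Delta^\perp\psi$ there.
\item $d(q,Z(t))=O(\sqrt{t_0-t})$ as $t\uparrow t_0$.
\end{enumerate}
Conversely, these properties immediately imply the defining property \cite[Definition~2]{HW}. They are local. Thus a locally finite union of weak set flows is a weak set flow, and so is a relatively open and closed subset of a weak set flow. A smooth region $\{\Psi\ge0\}$ is a weak set flow if
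\begin{equation}\label{region}
   \nabla\Psi\ne0\quad\text{and}\quad \Psi_t\le\Delta^\perp\Psi\qquad\text{on $\{\Psi=0\}$}.
\end{equation}

\begin{lemma}[Finite Speed Lemma]\label{finite}
Let $Z$ be a weak set flow in a neighborhood of $\overline B_R$, with $Z(0)\cap\overline B_R=\emptyset$. Then $d(o,Z(t))>R-c(R)t$ as long as the right side is at least $1$.
\end{lemma}

This is \cite[Theorem~5]{HW}. The speed obtained there is the mean curvature of a sphere of radius $1/2$ in the comparison space, which is at most $c(R)$.

\begin{lemma}\label{shrinking}
Let $S$ be a closed subset of a complete $n$-manifold, and let
\[
  W(t)=\{p:d(p,S)\le 1+c(T-t)\}\qquad(0\le t\le T).
\]
Suppose that $\Ric\ge-\kappa$ within distance $1$ of each $\partial W(t)$, where $\kappa\geq0$, and that $c\ge2n(1+\sqrt\kappa)$. Then $W$ is a weak set flow.
\end{lemma}

\begin{proof}
Property (W2) holds because $W(t)$ decreases. In (W1), $q$ must lie in $\partial W(t_0)$. Let $q'$ be the point at distance $1/2$ from $q$ on a shortest geodesic from $q$ to $S$. For $t\le t_0$, the set $W(t)$ contains the closed ball of radius $\frac12+c(t_0-t)$ about $q'$. The function $d(\cdot,q')$ is smooth near $q$, and its Laplacian at $q$ is at most $c$. So these balls satisfy~\eqref{region} at $(q,t_0)$, and (W1) follows.
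\end{proof}

We now state the three tools. The first supplies the initial map.

\begin{lemma}[Winding Lemma]\label{winding}
Let $E\subset N$ be compact. Let $\Pi=[-\rho',\rho]\times[-b,b]$, with $\rho',\rho,b>0$, be a rectangle of area less than $\ell(E)$. Then there is a compact set $K$ disjoint from $X_0\cup Y_0$ such that, for every $L\ge\rho$, some smooth map $F_0=(u,v):N\to\RR^2$ has the following properties.
\begin{enumerate}[\upshape (1)]
\item $|du\wedge dv|<1$ and $|v|\le b$.
\item $F_0=(L,0)$ outside $K$.
\item $F_0(E)\subset\partial\Pi\cup([\rho,L]\times\{0\})$.
\item $F_0|E$ has a continuous argument $\vartheta_0:E\to[0,2\pi]$ that equals $0$ on $E\cap X_0$ and $2\pi$ on $E\cap Y_0$.
\end{enumerate}
\end{lemma}

The second tool controls functions along a weak set flow. It is essential that the constant does not depend on $a$, $Q$ or $m$.

\begin{lemma}[Confinement Lemma]\label{confinement}
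Let $D$ be a compact subset of a complete $n$-manifold, and let $0<\sigma\le1$, $T>0$ and $A\ge0$. There is a constant $C$, depending only on $n,\sigma,T,A$ and a bound for the curvature within distance $1$ of $D$, with the following property.

Let $Z$ be a weak set flow, let $t_1\le T$, and let $m\in\RR$. Suppose that $a$ is admissible and $Q$ is smooth on $D\times[0,t_1]$, and that
\begin{enumerate}[\upshape (i)]
\item $\LL Q\ge-A$ and $|dQ|_a\le1$ wherever $Q<m$;
\item $Q(p,t)\ge m$ if $d(p,Z(t))<\sigma$ and either $t=0$ or $p\in\partial D$.
\end{enumerate}
Then $Q\ge m-C$ on $Z\cap(D\times[0,t_1])$.
\end{lemma}

The third tool is the flow. For a map $F=(u,v)$ from a closed $n$-manifold $\tN$ to $\RR^2$, let
\begin{equation}\label{def-a}
   a=(I+\nabla u\otimes\nabla u+\nabla v\otimes\nabla v)^{-1},\qquad P=\tr a-(n-1).
\end{equation}
If $\lambda_1,\lambda_2$ are the singular values of $dF$, then $|du\wedge dv|=\lambda_1\lambda_2$, and
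\[
   P=\frac{1-\lambda_1^2\lambda_2^2}{(1+\lambda_1^2)(1+\lambda_2^2)},\qquad |du|_a^2+|dv|_a^2=1-P.
\]
Thus $|du\wedge dv|<1$ if and only if $P>0$. In that case $a$ is admissible and
\begin{equation}\label{trace}
   |du|_a^2+|dv|_a^2\le1.
\end{equation}
Given a smooth function $\mu:\RR\to[0,\infty)$, consider the system
\begin{equation}\label{system}
   \LL u=0,\qquad \LL v=-\mu(u)\,v,
\end{equation}
with $a$ as in~\eqref{def-a}. For $\mu=0$, this is mean curvature flow of the graph of $F$. The system is strictly parabolic, so it has a short-time solution for any smooth initial map. By the maximum principle, $\max|u|$ and $\max|v|$ do not increase.

\begin{proposition}[Continuation]\label{continuation}
Let $F$ be a smooth solution of~\eqref{system} on $\tN\times[0,t_1)$, where $t_1<\infty$. Suppose that $P>0$ and $\BRic+\mu(u)\ge0$ everywhere. Then $F$ extends smoothly past $t_1$, with $P>0$.
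\end{proposition}

\section{The Avoidance Theorem}\label{main-section}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be a weak set flow starting from $X_0\cup Y_0$. Fix $r>0$ and $T>0$. The main step is to show that
\begin{equation}\label{to-show}
   \text{$Z$ splits over $\overline B_r\times[0,T]$.}
\end{equation}
Let $k\ge0$ be such that $\BRic\ge-k$.

We first choose the initial map. Take $r_1$ with $r+3+c(r_1)T\le r_1$, and let $E=\overline B_{r_1}$. By Lemma~\ref{shrinking},
\[
   W(t)=\{p: d(p,\overline B_r)\le1+c(r_1)(T-t)\}
\]
is a weak set flow. Let $C_1$ be the constant of the Confinement Lemma for $D=E$, $\sigma=1$ and $A=e^{kT}$. Choose $\rho$ so that
\[
   e^{-kT}\rho>C_1+1,
\]
and let $\Pi=[-\rho,\rho]^2$. Since the gap metric is complete, the Hopf--Rinow theorem gives $\ell(E)=\infty$. Let $K$ be given by the Winding Lemma, and let
\[
  \sigma=\min\{1,d(K,X_0\cup Y_0)\}.
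\]

Next we pass to a closed manifold. Take $r_2>r_1$ such that $K$ lies in the ball of radius $r_2-2-c(r_2)T$ about $o$. Let $\tN$ be a closed Riemannian manifold containing an isometric copy of $B_{r_2+3}$. (Double a large smooth compact domain, and smooth the metric along the seam.) Let $S=\tN\setminus B_{r_2}$. By Lemma~\ref{shrinking},
\[
   W'(t)=\{p\in\tN:d(p,S)\le1+c(r_2)(T-t)\}
\]
is a weak set flow in $\tN$, and $d(K,W'(0))\ge1$. If $N$ is compact, we simply take $\tN=N$ and $S=\emptyset$.

Choose $k'\ge k$ with $\BRic\ge-k'$ on $\tN$. Let $\mu$ be a smooth nondecreasing function equal to $k$ on $(-\infty,\rho]$ and to $k'$ on $[\rho+1,\infty)$.

Let $C_2$ and $C_3$ be the constants of the Confinement Lemma, with $A=0$, for $D=\tN$ and for $D=\overline B_{r_2}\subset N$ respectively, and for our $\sigma$. Finally, let
\[
   L=\rho+1+C_2+C_3.
\]
Let $F_0$ be the corresponding map from the Winding Lemma, extended to $\tN$ by the constant $(L,0)$. Let $F=(u,v)$ solve~\eqref{system} with initial value $F_0$.

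\begin{claim}\label{claim-exist}
The solution exists on $[0,T]$ with $P>0$, and $u\ge L-C_2$ on $S\times[0,T]$.
\end{claim}

\begin{proof}
Suppose the solution exists with $P>0$ on $[0,t_1]$, where $t_1\le T$. Apply the Confinement Lemma in $\tN$ to the flow $W'$, with $Q=u$ and $m=L$. Hypothesis~(i) holds by~\eqref{trace} and~\eqref{system}, and (ii) holds because $d(K,W'(0))\ge1$. Thus
\[
   u\ge L-C_2\ge\rho+1\qquad\text{on $S\times[0,t_1]$}.
\]
So $\mu(u)=k'$ on $S$, while $\BRic\ge-k$ and $\mu(u)\ge k$ off $S$. Hence $\BRic+\mu(u)\ge0$ everywhere. By Proposition~\ref{continuation}, the maximal time of existence with $P>0$ exceeds $T$.
\end{proof}

\begin{claim}\label{claim-positive}
$u>0$ on $Z\cap(\overline B_{r_2}\times[0,T])$.
\end{claim}

\begin{proof}
Apply the Confinement Lemma in $N$ to $Z$, with $D=\overline B_{r_2}$, $Q=u$ and $m=L-C_2$. Hypothesis~(ii) holds at $t=0$ by the choice of $\sigma$, and it holds on $\partial D$ by Claim~\ref{claim-exist}. Therefore $u\ge L-C_2-C_3>0$ on $Z$.
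\end{proof}

\begin{claim}\label{claim-nonzero}
$F\ne0$ on $\overline B_r\times[0,T]$.
\end{claim}

\begin{proof}
Let
\[
   Q=e^{-kT}\sqrt{1+u^2+e^{2kt}v^2},\qquad m=e^{-kT}\rho.
\]
Where $Q<m$, we have $u<\rho$, so $\mu(u)=k$ and $\LL u=\LL(e^{kt}v)=0$. The function $\sqrt{1+|\xi|^2}$ on $\RR^2$ has gradient of norm at most $1$ and Hessian at most $I$. By~\eqref{trace}, it follows that $|dQ|_a\le1$ and $\LL Q\ge-e^{kT}$ where $Q<m$.

Also, $Q(\cdot,0)\ge m$ on $E$, since $|F_0|\ge\rho$ there, and $W(t)$ stays at distance at least $2$ from $\partial E$. The Confinement Lemma gives $Q\ge m-C_1>1$ on $W$. Thus $F\ne0$ on $W$, which contains $\overline B_r\times[0,T]$.
\end{proof}

By Claim~\ref{claim-nonzero} and the homotopy lifting property, $\vartheta_0$ extends to a continuous argument $\vartheta$ of $F$ on $\overline B_r\times[0,T]$. By Claim~\ref{claim-positive}, $\vartheta\ne\pi$ on $Z$. Let $\iota=0$ where $\vartheta<\pi$ and $\iota=1$ where $\vartheta>\pi$. This proves~\eqref{to-show}.

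Write $\iota_r$ for the function just constructed. If $r<r'$, the subset of $Z$ over $B_r$ on which $\iota_r\ne\iota_{r'}$ is relatively open and closed. So it is a weak set flow in $B_r$, and it is empty at time $0$. Since $c(r)=o(r)$, Lemma~\ref{finite} shows that it misses $B_{r/2}\times[0,T]$ if $r$ is large. Hence the $\iota_r$ converge to a splitting of $Z$ over $N\times[0,T]$.

The same argument shows that this splitting is unique. We can therefore let $T\to\infty$ to get a splitting $\iota$ of all of $Z$. The sets $\{\iota=0\}$ and $\{\iota=1\}$ are the flows required in assertion~(2).

For assertion~(1), take $Z=X\cup Y$. Then $X\cap\{\iota=1\}$ and $Y\cap\{\iota=0\}$ are weak set flows that are initially empty. By Lemma~\ref{finite}, they are always empty. Thus $\iota=0$ on $X$ and $\iota=1$ on $Y$.
\end{proof}

\section{The Speed Theorem}\label{speed-section}

To get the sharp constant, we replace the square by a long thin rectangle, and we compare $F$ with an approximate grim reaper in the target.

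\begin{proof}[Proof of Theorem~\ref{speed}]
By translating and scaling, we may assume that $o=0$ and $T=1$. Let $c$ be a large number, and let $\delta=c^{-2}$. Consider the convex arc in the $(u,v)$-plane whose curvature is
\[
    c\sin\phi+\delta
\]
at the point with outward normal $(-\sin\phi,\cos\phi)$, for $0\le\phi\le\pi$. Its height and its horizontal extent are
\[
   2b_0=\int_0^\pi\frac{\sin\phi\,d\phi}{c\sin\phi+\delta}<\frac\pi c
   \qquad\text{and}\qquad
   \int_0^{\pi/2}\frac{\cos\phi\,d\phi}{c\sin\phi+\delta}=\frac{\log(1+c^3)}c\le1.
\]
Place the arc with its tip at $(-c(1-t)-2,0)$, and continue it to the right by half-lines in $\{v=\pm b_0\}$. Let $G(t)$ be the closed convex region so bounded. For $t\le1$, the arc lies in $\{u\le-1\}$. Let
\[
   H(t)=G(t)\cap\{u\le0\}.
\]
These sets decrease with $t$, and they contain the origin.

Let $b=b_0+20\delta$ and $\Pi=[-c-3,\log(1/\delta)]\times[-b,b]$. Fix $c$ so large that $b\le1/2$ and $\Pi$ has area less than $\pi+\eps$. Let $E=\overline B_C$, where $C$ will be chosen at the end.

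Construct $F$ from $E$ and $\Pi$ as in \S\ref{main-section}, with $r_1=C$, $\rho=\log(1/\delta)$, $\tN$ a large flat torus, and $\mu=0$. Claims~\ref{claim-exist} and~\ref{claim-positive} hold as before. It suffices to prove that $F\ne0$ on $\overline B_{1/\eps}\times[0,1]$, since the argument of $F$ then splits $Z$.

Call $(r,t_1)$ {\bf good} if $r\le C$ and $F(p,t)\notin H(t)$ for all $|p|\le r$ and $t\le t_1$. Note that $(C,0)$ is good.

\begin{claim}\label{claim-step}
Suppose that $(r,t_1)$ is good, that $t_1\le1$, and that $r^2\ge8n/\delta$. Let $r'=r\sqrt\delta/2$. Then $(r'-1,\ \min\{1,t_1+\delta^2/n\})$ is good.
\end{claim}

\begin{proof}
On $\overline B_r\times[0,t_1]$, the map $F$ has a continuous argument $\vartheta$ extending $\vartheta_0$. Define
\[
 \hat d=\begin{cases}
    v-b_0&\text{if $\vartheta\le\pi/2$},\\
    \dist(F,G(t))&\text{if $\pi/2\le\vartheta\le3\pi/2$},\\
    -v-b_0&\text{if $\vartheta\ge3\pi/2$}.
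 \end{cases}
\]
Because $F\notin H(t)$, the formulas agree near the points where $\vartheta=\pi/2$ or $3\pi/2$, and $\hat d>0$ in the middle case. Let
\[
   Q=\hat d+\delta e^{u+t}+2\delta t+\frac{2(|p|^2+2nt)}{r^2}.
\]
We show that $Q\ge20\delta$.

Where $|p|=r$, this holds because $\hat d\ge-b-b_0\ge-1$. At $t=0$, there are two cases. If $F_0$ lies on the top, bottom or left side of $\Pi$, then $\hat d\ge20\delta$. Otherwise $\delta e^u\ge1$ and $\hat d\ge-1/2$.

So it suffices to rule out a minimum of $Q$ with $|p|<r$ and $t>0$. By~\eqref{trace} and $\tr a\le n$, we have $\LL e^{u+t}\ge0$ and $\LL(|p|^2+2nt)\ge0$. In the first and third cases of the definition, $\LL\hat d=0$.

In the middle case, let $(-\sin\phi,\cos\phi)$ be the outward normal at the point of $G(t)$ nearest to $F$. A short circular arc of curvature $c\sin\phi+\frac32\delta$, tangent from inside at that point, lies in $G(t)$. Translate this arc along with $G(\cdot)$. The distance from $F$ to it is a smooth function that touches $\hat d$ from above. As a function on the target, that distance has time derivative $c\sin\phi$ and Hessian at most $(c\sin\phi+\frac32\delta)I$. By~\eqref{trace}, applying $\LL$ gives at least $-\frac32\delta$.

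In every case, then, $Q$ is touched from above by a smooth function on which $\LL$ is positive. This is impossible at a minimum. Hence $Q\ge20\delta$.

For $|p|\le r'$, the last two terms of $Q$ add up to at most $3\delta$. Thus $\hat d\ge(17-e^2)\delta>9\delta$ at such points if $u\le1$. It follows that
\[
    \dist(F(p,t_1),H(t_1))\ge9\delta\qquad\text{for $|p|\le r'$}.
\]
Now let $|p_0|\le r'-1$ and $\xi\in H(t_1)$. The function
\[
   |p-p_0|^2+|F-\xi|^2+2n(t-t_1)
\]
is annihilated by $\LL$. It is at least $81\delta^2$ on $\overline B(p_0,1)$ at time $t_1$, and on $\partial B(p_0,1)$ at later times. By the maximum principle, $F(p_0,t)\ne\xi$ for $t_1\le t\le\min\{1,t_1+\delta^2/n\}$. Since $H(t)\subset H(t_1)$, the claim follows.
\end{proof}

Apply Claim~\ref{claim-step} $\lceil n/\delta^2\rceil$ times, starting from $(C,0)$. If $C=C(n,\eps)$ is large enough, all the radii that occur exceed $\sqrt{8n/\delta}$ and $1/\eps$. Thus $(1/\eps,1)$ is good, and $Z$ splits.

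If $Z=X\cup Y$, then Lemma~\ref{finite}, with $R=4n-1$, shows that the flows $X\cap\{\iota=1\}$ and $Y\cap\{\iota=0\}$ do not reach $o$ by time $1$. So $X$ and $Y$ do not meet at $o$. The optimality of $\pi$ is proved in \S\ref{examples}.
\end{proof}

\section{The Initial Map}\label{map-section}

\begin{proof}[Proof of Lemma~\ref{winding}]
Choose numbers with $\operatorname{area}(\Pi)<R_1<R_2<R<\ell(E)$. Let $f_0$ be the gap distance from $E$, and let $\theta_0=d(\cdot,X_0)/w$. The set $\{f_0\le R\}$ is compact, and $w>0$ on it. Where $w>0$, both functions are locally Lipschitz, and almost everywhere
\[
   |\nabla f_0|\le w,\qquad
   |\nabla\theta_0|=\frac{|d(\cdot,Y_0)\nabla d(\cdot,X_0)-d(\cdot,X_0)\nabla d(\cdot,Y_0)|}{w^2}\le\frac1w.
\]
Let $\eps>0$ be small. By mollifying in charts and using a partition of unity, we get smooth functions $f$ and $\theta$ near $\{f_0\le R\}$ such that
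\[
  |f-f_0|<\eps,\qquad|\theta-\theta_0|<\eps,\qquad|\nabla f|\,|\nabla\theta|\le1+\eps.
\]

Let $\xi_0=(\rho,0)$. Choose a smooth map $\Gamma:\RR\to\partial\Pi$ that goes once around counterclockwise, equals $\xi_0$ outside $(2\eps,1-2\eps)$, and satisfies
\[
   0\le\det(\Gamma-\xi_0,\Gamma')\le2R_1.
\]
This is possible for small $\eps$: the integral of the determinant is $2\operatorname{area}(\Pi)$, so we can parametrize nearly in proportion to the area swept out from $\xi_0$, pausing at the corners. Choose also a smooth $\chi:\RR\to[0,1]$ that equals $1$ on $(-\infty,\eps]$, equals $0$ on $[R-2\eps,\infty)$, and satisfies $|(\chi^2)'|\le1/R_2$.

Define
\[
   F_*=\xi_0+\chi(f)\,(\Gamma(\theta)-\xi_0),
\]
and extend $F_*$ by $\xi_0$ to the rest of $N$. This map takes values in $\Pi$, and for small $\eps$,
\[
  |dF_*^1\wedge dF_*^2|=|\chi\chi'|\,\det(\Gamma-\xi_0,\Gamma')\,|df\wedge d\theta|\le(1+\eps)\frac{R_1}{R_2}<1.
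\]
Moreover, $F_*=\xi_0$ outside the compact set
\[
  K_0=\{f_0\le R-\eps\}\cap\{\eps\le\theta_0\le1-\eps\},
\]
which is disjoint from $X_0\cup Y_0$.

Let $\zeta:N\to[0,1]$ be smooth, equal to $0$ near $K_0$, and equal to $1$ outside a compact set $K$ that is disjoint from $X_0\cup Y_0$. Put
\[
    F_0=F_*+((L-\rho)\zeta,\,0).
\]
Off $K_0$, the second component of $F_0$ vanishes, so $du\wedge dv=0$ there. This gives (1) and (2). On $E$ we have $F_*=\Gamma(\theta)$, which gives (3). For (4), compose $\theta$ with the continuous argument of $\Gamma$ that runs from $0$ to $2\pi$.
\end{proof}

\section{The Confinement Lemma}\label{confinement-section}

\begin{proof}[Proof of Lemma~\ref{confinement}]
Let $\kappa$ bound the absolute value of the sectional curvature within distance $1$ of $D$, and let $\beta=2n\kappa$. The function $z(p,t)=d(p,Z(t))$ is lower semicontinuous.

Fix a smooth $h:[0,\sigma)\to[0,\infty)$ that vanishes on $[0,\sigma/2]$, has $h'>0$ on $(\sigma/2,\sigma)$, and differs from $-\log(\sigma-s)$ by a constant near $\sigma$. Then $h''\le C_0(1+h'^2)$ for some $C_0=C_0(\sigma)$. Let $h=\infty$ on $[\sigma,\infty]$, and fix
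\begin{equation}\label{choice-B}
   B>A+4e^{\beta T}/\sigma+C_0(e^{2\beta T}+1).
\end{equation}
We show that
\[
    \Phi:=Q+Bt+h(e^{\beta t}z)\ge m\qquad\text{on $D\times[0,t_1]$}.
\]
The lemma then follows with $C=BT$.

Suppose instead that $\Phi$ has a minimum less than $m$ at $(p,t_0)$. Then $Q(p,t_0)<m$ and $l:=z(p,t_0)<\sigma$. By (ii), $t_0>0$ and $p$ is in the interior of $D$. Let $q\in Z(t_0)$ be a point nearest to $p$, and let $\tau=e^{\beta t_0}$.

\emph{Case 1: $\tau l\le\sigma/2$.} By (W2), $z(p',t)\le l+d(p,p')+O(\sqrt{t_0-t})$ for $t\le t_0$. Since $h$ vanishes to infinite order at $\sigma/2$, the last term of $\Phi$ is $o(d(p,p')^2+t_0-t)$. Thus $Q_t+B\le0$ and $\nabla^2Q\ge0$ at $(p,t_0)$. So $\LL Q\le-B$, contrary to~(i).

\emph{Case 2: $\tau l>\sigma/2$.} The equation
\begin{equation}\label{def-phi}
    Q+Bt+h(e^{\beta t}\varphi)=\min\Phi
\end{equation}
defines a smooth function $\varphi$ near $(p,t_0)$. We have $\varphi\le z$, with equality at $(p,t_0)$. Let $\gamma:[0,l]\to N$ be a shortest unit-speed geodesic from $q$ to $p$. Since $\varphi(\cdot,t_0)\le d(\cdot,q)$, with equality at $p$, the gradient of $\varphi$ at $(p,t_0)$ is $\nu:=\gamma'(l)$. Let $\alpha=\langle a\nu,\nu\rangle$. We claim that
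\begin{equation}\label{L-phi}
    \LL\varphi\ge-2\alpha/l-\beta l\qquad\text{at $(p,t_0)$}.
\end{equation}

Identify the tangent spaces along $\gamma$ by parallel transport. For small vectors $\xi,\xi'$, let $\mathcal E(\xi,\xi')$ be the length of the curve
\[
   s\mapsto\exp_{\gamma(s)}\big((1-s/l)\xi+(s/l)\xi'\big).
\]
By the first and second variation formulas,
\[
   \mathcal E(\xi,\xi')=l+\langle\xi'-\xi,\nu\rangle+\tfrac12\mathcal I(\xi,\xi')+O(|\xi|^3+|\xi'|^3),
\]
where $\mathcal I$ is a quadratic form with
\[
   \mathcal I(\xi,\xi')\le|\xi'-\xi|^2/l+\kappa l\,(|\xi|^2+|\xi'|^2).
\]
Moreover,
\begin{equation}\label{two-point}
   \varphi(\exp_p\xi',t)\le\mathcal E(\xi,\xi')\qquad\text{whenever $\exp_q\xi\in Z(t)$}.
\end{equation}

Let $b=a(p,t_0)^{1/2}$, and let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $\nu^\perp$. Taking $\xi=0$, $t=t_0$ and $\xi'$ a multiple of $b\nu$ in~\eqref{two-point}, we get
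\[
   \nabla^2\varphi(b\nu,b\nu)\le\alpha/l+\kappa l.
\]
Next, let $\psi(\exp_q\xi,t)=\varphi(\exp_p b\xi,t)-\mathcal E(\xi,b\xi)$. This function has gradient $\nu$ at $(q,t_0)$, and by~\eqref{two-point} its restriction to $Z\cap\{t\le t_0\}$ has a local maximum there. By (W1),
\[
   \varphi_t\ge\sum_{i<n}\big(\nabla^2\varphi(be_i,be_i)-\mathcal I(e_i,be_i)\big).
\]
Since $(I-b)^2\le I-a$ and $\tr a\ge n-1$,
\[
   \sum_{i<n}|e_i-be_i|^2\le(n-\tr a)-(1-\alpha)\le\alpha.
\]
Finally, $\tr(a\nabla^2\varphi)=\nabla^2\varphi(b\nu,b\nu)+\sum_{i<n}\nabla^2\varphi(be_i,be_i)$. Together these facts give~\eqref{L-phi}.

By~\eqref{def-phi}, $\nabla Q=-\tau h'\nu$. So (i) gives $\tau^2h'^2\alpha\le1$. Since $\alpha\le1$, we also have $\tau h'\alpha\le1$. Applying $\LL$ to~\eqref{def-phi} and using~\eqref{L-phi}, we get
\begin{align*}
  B&=-\LL Q-\tau h'(\LL\varphi+\beta l)+\tau^2h''\alpha\\
   &\le A+2/l+C_0(\tau^2+1).
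\end{align*}
As $l>\sigma/(2\tau)$, this contradicts~\eqref{choice-B}.
\end{proof}

\section{Area-Decreasing Flows}\label{flow-section}

For $\mu=0$, the evolution inequality below is in~\cite{ASS} (see also~\cite{TW}), and the blow-up argument goes back to Wang~\cite{Wa}. We give the details because of the damping term.

\begin{proof}[Proof of Proposition~\ref{continuation}]
Write~\eqref{system} as $\LL F=V(F)$, where $V(u,v)=(0,-\mu(u)v)$. Then $\operatorname{div}V=-\mu(u)$. Since $F$ is bounded, $V$ and its derivatives are bounded along the solution.

\emph{Step 1: A lower bound for $P$.} At a given point, choose orthonormal bases of $T\tN$ and $\RR^2$ in which $F^\alpha_i=\lambda_\alpha\delta_{\alpha i}$. Greek indices run over $\{1,2\}$, and $\lambda_i=0$ for $i>2$. Let
\[
  c_i=(1+\lambda_i^2)^{-1/2},\qquad s_i=\lambda_ic_i,\qquad m_i=s_ic_i.
\]
Then $a=\operatorname{diag}(c_i^2)$, and
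\begin{equation}\label{identities}
   P=c_1^2-s_2^2=c_2^2-s_1^2,\qquad m_1^2-m_2^2=(s_1^2-s_2^2)P.
\end{equation}
Let $K_{ij}$ be the sectional curvatures of the coordinate planes, with $K_{ii}=0$. Differentiating the equation and using the Ricci identity, we get, for each $\alpha$,
\[
  \LL F^\alpha_\alpha=-2\sum_{i,\beta}c_i^2c_\beta^2\lambda_\beta F^\beta_{i\alpha}F^\alpha_{i\beta}-\lambda_\alpha\Big(\sum_ic_i^2K_{i\alpha}-\partial_\alpha V^\alpha\Big).
\]
Now $P=\Phi(dF)$, where $\Phi(J)=\tr(I+JJ^T)^{-1}-1$. For a $2\times n$ matrix $B$,
\begin{align*}
  D\Phi[B]&=-2\sum_\alpha c_\alpha^4\lambda_\alpha B_{\alpha\alpha},\\
  D^2\Phi[B,B]&=2\sum_{\alpha,\beta}c_\alpha^4c_\beta^2(\lambda_\alpha B_{\beta\alpha}+\lambda_\beta B_{\alpha\beta})^2-2\sum_{\alpha,j}c_\alpha^4B_{\alpha j}^2.
\end{align*}
By the chain rule, $\LL P=D\Phi[\LL\,dF]-\sum_ic_i^2D^2\Phi[\nabla_idF,\nabla_idF]$. The terms containing $F^\beta_{i\alpha}F^\alpha_{i\beta}$ cancel. With $h^\alpha_{ij}=c_\alpha c_ic_jF^\alpha_{ij}$, what remains is
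\begin{equation}\label{LP}
  \LL P=2\sum_{\alpha,i,j}(c_\alpha^2-s_j^2)(h^\alpha_{ij})^2+2\sum_\alpha m_\alpha^2\Big(\sum_ic_i^2K_{i\alpha}-\partial_\alpha V^\alpha\Big).
\end{equation}
The $h^\alpha_{ij}$ are the components of the second fundamental form $A$ of the graph.

For $j\ne\alpha$, we have $c_\alpha^2-s_j^2\ge P$. For $j=\alpha$, we use~\eqref{identities}. The first term on the right of~\eqref{LP} is then at least
\[
   2P|A|^2-\frac2P\sum_i(m_1^2-m_2^2)\big((h^1_{i1})^2-(h^2_{i2})^2\big).
\]
For any numbers $x$ and $y$,
\[
   (m_1^2-m_2^2)(x^2-y^2)=(m_1x+m_2y)^2-(m_1y+m_2x)^2.
\]
Also, $c_i\nabla_iP=-2(m_1h^1_{i1}+m_2h^2_{i2})$. Hence the first term in~\eqref{LP} is at least $2P|A|^2-|dP|_a^2/(2P)$.

For the second term, note that $|m_1^2-m_2^2|\le P$ and
\[
   \sum_{\alpha,i}c_i^2K_{i\alpha}=\BRic(e_1,e_2)+PK_{12}.
\]
So that term is at least $2m_2^2(\BRic(e_1,e_2)+\mu(u))-CP\ge-CP$, for some constant $C$. Therefore
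\begin{equation}\label{logP}
    \LL\log P\ge2|A|^2-C,
\end{equation}
and we can take $C=0$ if the domain is flat and $V=0$. By the maximum principle, $P\ge\delta>0$ on $\tN\times[0,t_1)$. In particular, $|dF|$ is bounded.

\emph{Step 2: A bound for $\nabla^2F$.} If $\nabla^2F$ is bounded, then Schauder estimates bound all derivatives, and the proposition follows.

Suppose that it is unbounded. Rescale the graph parabolically at points where $|\nabla^2F|$ equals its maximum over all earlier times. By Schauder estimates, a subsequence converges smoothly to a mean curvature flow of entire graphs $M_t\subset\RR^n\times\RR^2$, $t\le0$. This flow has $P\ge\delta$ and bounded derivatives of every positive order. Also, $0\in M_0$, and $A\ne0$ at that point.

On the limit flow, $\LL$ is the heat operator of $M_t$, and~\eqref{logP} holds with $C=0$. Let $\varrho$ be the $n$-dimensional backward heat kernel centered at the spacetime origin. Huisken's monotonicity formula~\cite{Hu}, in the weighted form of~\cite{EH}, gives
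\[
   \frac d{dt}\int_{M_t}(-\log P)\,\varrho\le-2\int_{M_t}|A|^2\varrho.
\]
Now $0\le-\log P\le-\log\delta$, and $\Theta(t)=\int_{M_t}\varrho$ is bounded because the graphs are uniformly Lipschitz. Hence $\int_{-\infty}^0\int_{M_t}|A|^2\varrho\,dt<\infty$. So there are times $t_j\to-\infty$ with
\[
    |t_j|\int_{M_{t_j}}|A|^2\varrho\to0.
\]
The function $\Theta$ is nonincreasing and tends to $1$ as $t\uparrow0$, so $\Theta\ge1$. Thus the surfaces $|t_j|^{-1/2}M_{t_j}$ do not go off to infinity. They are graphs of uniformly Lipschitz maps whose Hessians tend to $0$ in $L^2_{\rm loc}$. A subsequence of these maps converges to an affine map, locally uniformly and in $W^{1,2}_{\rm loc}$.

Along that subsequence, $\Theta(t_j)$ tends to the Gaussian area of a plane, which is at most $1$. Hence $\Theta\equiv1$, and the flow is self-similar. Being smooth at the spacetime origin, it is a static plane. This contradicts $A\ne0$.
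\end{proof}

\section{Examples}\label{examples}

\subsection*{The constant $\pi$}
For small $\eta>0$, consider the grim reaper
\[
   Z(t)=\Big\{x\in\RR^n: x_1=\frac{t-1}\eta-\eta\log\cos\frac{x_2}\eta,\ \ |x_2|<\frac{\pi\eta}2\Big\}.
\]
Let $X_0$ and $Y_0$ be the halves of $Z(0)$ where $x_2\ge0$ and $x_2\le0$. The tip reaches the origin at time $1$, so $Z$ does not split over $\overline B_{1/\eps}\times[0,1]$.

On the half-space $\{x_1\ge2-1/\eta\}$ we have $w\ge(1-o(1))\pi\eta$ as $\eta\to0$. Thus, for every fixed $C$,
\[
   \liminf_{\eta\to0}\ell(\overline B_C)\ge\pi.
\]
This completes the proof of Theorem~\ref{speed}. The two flows $Z$ and $\{x_2=0\}$ meet at the origin at time $1$, and for them the same computation gives $\pi/2$.

\subsection*{The hypotheses of Theorem~\ref{main}}

\begin{proposition}\label{sharp}
Let $\omega:[0,\infty)\to(0,1]$ be nonincreasing, let $\kappa:[0,\infty)\to[0,\infty)$ be nondecreasing, and suppose that $\int_0^\infty\omega e^{-\kappa}\,dr<\infty$. For each $n\ge2$, there is a complete $n$-manifold $N$ with $-\kappa(r)\le\sec\le0$ that contains weak set flows $X$ and $Y$ with initial gap $w\ge\omega(r)$ and with $X(3)\cap Y(3)\ne\emptyset$. If $\kappa\equiv0$, then $N=\RR^n$.
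\end{proposition}

The case $\kappa\equiv0$ gives the Euclidean examples mentioned in the introduction. If $\kappa$ is unbounded, choose $R_j\ge2^j$ with $R_j^{-1}\int_0^{R_j}e^{-\kappa}\le2^{-j}$, and let $\omega=\sum_{j\ge1} R_j^{-1}1_{[0,R_j]}$. The proposition applies, and $\int\omega=\infty$. So the flows collide although their gap metric is complete.

\begin{proof}
By taking products with $\RR^{n-2}$, we may assume that $n=2$. After replacing $\omega(r)$ by $\omega((r-1)_+)$, it suffices to obtain $w\ge\omega(r+1)$.

For $j\ge1$, let $b_j=\min\{\kappa(2^{j-1}),2j\}^{1/2}$ and $I_j=[2^j,3\cdot2^{j-1}]$. Let $b(s)$ be a smooth nondecreasing function that equals $0$ for $s\le1$ and $b_j$ on $I_j$. Let $N$ be the $(s,z)$-plane with the complete metric
\[
    \cosh^2(b(s)z)\,ds^2+dz^2,
\]
and let $o=(0,0)$. The curvature is $-b(s)^2\ge-\kappa(r)$. Let $Y(t)$ be the static geodesic $\{z=0\}$. The static set $X^0=\{|z|\ge1\}$ satisfies~\eqref{region}. We enlarge it in two stages, for $0\le t\le3$.

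\emph{Narrowing the gap.} Fix a smooth function $q\ge1$ with $q(x)=1$ for $x\le0$ and $q(x)=e^x$ for $x\ge1$. Let $\phi_j(z)=\sinh(b_jz)/b_j$, or $\phi_j(z)=z$ if $b_j=0$. Define
\[
  \Psi_j=e^{b_j^2t}\phi_j(|z|)-\phi_j(\omega(2^j))-4^{-j}e^{\Lambda_j(t-3)}q(3\cdot2^{j-1}-s),
\]
where $\Lambda_j=C(1+b_j)$, and let $X^j=\{s\ge2^j,\ \Psi_j\ge0\}$.

Over $I_j$ we have $\nabla^2\phi_j=b_j^2\phi_jg$, $|\nabla s|\le1$, and $-b_jg\le\nabla^2s\le b_jg$. So~\eqref{region} holds there if $C$ is a large constant depending only on $q$. To the right of $I_j$, the function $\Psi_j$ is independent of $s$, and~\eqref{region} holds because $b(s)\ge b_j$. For all large $j$, say $j\ge j_0$, we have $\Psi_j<0$ on $\{s=2^j,\ |z|\le1\}$. Hence
\[
   X'=X^0\cup\bigcup_{j\ge j_0}X^j
\]
is a weak set flow.

At time $0$, we have $|z|\ge\omega(|s|)$ on $X'$, which gives $w\ge\omega(r+1)$. For $2\le t\le3$ and $j\ge j_0$, the set $X'(t)$ contains all points with $s\ge2^{j+1}$ and
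\[
    |z|\ge\ell_j:=2\omega(2^j)e^{-b_j^2}+4^{-j}.
\]
The $\ell_j$ decrease, and $\sum2^j\ell_j<\infty$ by the hypothesis on $\omega$ and $\kappa$.

\emph{Closing the gap.} Choose a smooth, positive, nonincreasing, integrable function $\varrho$ on $[0,\infty)$ with $\varrho>\ell_j$ on $[2^{j+1},2^{j+2}]$ for $j\ge j_0$. For $t_*\in(2,3)$ close to $3$, the equation
\[
   \int_{S(t)}^\infty\varrho=t-t_*
\]
defines $S(t)>2^{j_0+1}$ for $t_*<t\le3$. Note that $S(t)\to\infty$ as $t\downarrow t_*$. Let $X''(t)$ be empty for $t\le t_*$, and otherwise let
\[
   X''(t)=\{s\ge S(t)\}\setminus B\big((S(t),0),\varrho(S(t))\big).
\]
The points of $X''$ with $s=S(t)$ lie in the interior of $X'$. The rest of $\partial X''(t)$ lies on a geodesic circle of radius $\varrho=\varrho(S(t))$. Since $\sec\le0$, this circle has curvature at least $1/\varrho$. Its center moves with speed $1/\varrho$, and its radius is nondecreasing. So~\eqref{region} holds along it.

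Therefore $X=X'\cup X''$ is a weak set flow with $X(0)=X'(0)$. At time $3$, it contains $(s,0)$ for all large $s$, so it meets $Y$.
\end{proof}

\begin{thebibliography}{CCMS}

\bibitem[ASS]{ASS} R.~Assimos, A.~Savas-Halilaj, and K.~Smoczyk, \emph{Graphical mean curvature flow with bounded bi-Ricci curvature}, arXiv:2201.05523.

\bibitem[Ba]{Ba} \v Z.~Bajuk, \emph{Area formula and uniqueness for non-compact curve shortening flow}, arXiv:2612.41310.

\bibitem[BR]{BR} T.~Bourni and M.~Reiris, \emph{Compact curve shortening flow solutions out of non compact curve}, arXiv:2303.17385.

\bibitem[CCMS]{CCMS} O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. \textbf{237} (2024), 121--220.

\bibitem[CM]{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{Distance between minimal surfaces and flows}, arXiv:2605.10589.

\bibitem[EH]{EH} K.~Ecker and G.~Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. \textbf{130} (1989), 453--471.

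\bibitem[HW]{HW} O.~Hershkovits and B.~White, \emph{Avoidance for set-theoretic solutions of mean-curvature-type flows}, Comm. Anal. Geom. \textbf{31} (2023), 31--67; arXiv:1809.03026.

\bibitem[Hu]{Hu} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[Il92]{Il92} T.~Ilmanen, \emph{Generalized flow of sets by mean curvature on a manifold}, Indiana Univ. Math. J. \textbf{41} (1992), 671--705.

\bibitem[Il94]{Il94} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

\bibitem[SS]{SS} M.~S\'aez and O.~C. Schn\"urer, \emph{Mean curvature flow without singularities}, J. Differential Geom. \textbf{97} (2014), 545--570.

\bibitem[SY]{SY} Y.~Shen and R.~Ye, \emph{On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. \textbf{85} (1996), 109--116.

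\bibitem[ST]{ST} A.~Sobnack and P.~M. Topping, \emph{Delayed parabolic regularity for curve shortening flow}, arXiv:2408.04049.

\bibitem[TW]{TW} M.-P. Tsui and M.-T. Wang, \emph{Mean curvature flows and isotopy of maps between spheres}, Comm. Pure Appl. Math. \textbf{57} (2004), 1110--1126.

\bibitem[Wa]{Wa} M.-T. Wang, \emph{Long-time existence and convergence of graphic mean curvature flow in arbitrary codimension}, Invent. Math. \textbf{148} (2002), 525--543.

\bibitem[Wh]{Wh} B.~White, \emph{The avoidance principle for noncompact hypersurfaces moving by mean curvature flow}, arXiv:2401.13966.

\end{thebibliography}

\end{document}
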